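# The Shape Function for the Particle Entanglement Entropy of Weakly Interacting Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on chains of up to 40 fermions has suggested that interactions add an extensive term to the entanglement entropy between $n$ and $N-n$ particles. Its dependence on $n/N$, the shape function, has been known only through fits. We prove this volume law for weakly interacting spinless lattice fermions with a regular Fermi surface, in any dimension and for any nonzero finite-range density interaction. To leading order in the coupling $\lambda$, the von Neumann shape function is a universal parabola whose amplitude is an explicit multiple of $\lambda^2\ln(1/\lambda^2)$. The error bound is uniform in the system size. The amplitude is fixed by the one-particle entropy, and we evaluate it in closed form for the $J$-$V$ chain. Rényi entropies with index above one have no term of this size.

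## 1. Introduction

The $n$-particle reduced density matrix ($n$-RDM) of $N$ identical fermions is mixed even without interactions. For a Slater determinant all of its Rényi entropies equal $\ln\binom Nn$, so correlations are measured by the excess

$$\Delta S_\alpha(n)=S_\alpha(n)-\ln\binom Nn .\tag{1}$$

This particle entanglement was developed as a probe of itinerant systems in Refs. [1,2]. In Luttinger liquids it has been computed for $n=1$ by bosonization [3,4], a method recently extended to the 2-RDM [5]. Rigorous results for general states [6–9] include concavity in $n$ and the bound $S_1(n)\ge n\ln N-C_n$ at fixed $n$. They do not determine the excess when $n$ is a finite fraction of $N$.

That regime was studied by Radhakrishnan, Thamm, Barghathi, Rosenow and Del Maestro [10]. From data for the half-filled $J$-$V$ chain with $N\le40$ and $n\le7$, they proposed $\Delta S_\alpha=N\Phi$ with a shape function $\Phi$ of order one. They fitted $\Phi$ by four powers of $\sin(\pi n/N)$, and suggested that the law extends to non-integrable models and higher dimensions. To our knowledge, neither the extensivity nor the form of $\Phi$ has been derived for these systems.

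Here we obtain both at weak coupling. For interaction strength $\lambda$, free filling $\bar\rho$ and $\nu=n/N$, we prove

$$\Phi\equiv\frac{\Delta S_1(n)}{N}=\frac{\kappa}{\bar\rho}\,\nu(1-\nu)\,\lambda^2\ln\frac1{\lambda^2}+O\!\left(\lambda^2\ln^{2/3}\frac1{\lambda^2}\right).\tag{2}$$

The constant $\kappa$ is given in Eq. (10), and the error is uniform in $n$ and in all sufficiently large system sizes. We also show:

1. $\kappa>0$ for every nonzero finite-range density interaction, in every dimension, so the excess is extensive;
2. $\Phi=\nu(1-\nu)\,\Delta S_1(1)$, with the same error;
3. $\kappa/\bar\rho=(2\ln2-1)/(2\pi^2J^2)$ for the half-filled $J$-$V$ chain, where $\lambda=V$;
4. for $\alpha>1$, $\Delta S_\alpha(n)/N$ is bounded above by a multiple of the error term in Eq. (2).

Terms of the form $\lambda^2\ln\lambda^2$ are familiar from perturbative studies of entanglement between momentum modes [11,12]; see also Ref. [13]. Expanding the wavefunction cannot prove Eq. (2), because the expansion requires $\lambda^2N\ll1$, while the shape function is defined by $N\to\infty$ at fixed $\lambda$. A particle partition also carries an extensive background entropy, which must be subtracted to high accuracy. The two main ingredients of our proof are a bound on the entropy's response to moving particles across the partition, and a description of the gapless ground state that is uniform in the volume.

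Section 2 rewrites the particle entanglement in terms of modes. Section 3 defines the model and states the results precisely. Sections 4 and 5 treat $n=1$ and general $n$. The ground state estimates and the evaluation of $\kappa$ are in the appendices.

## 2. Particle Entanglement Entropy

Let $\Psi$ be a normalized state of $N$ fermions on $\mathcal V$ sites, and let $\rho_n$ be its $n$-RDM with unit trace. We write $S_\alpha(n)=(1-\alpha)^{-1}\ln\operatorname{Tr}\rho_n^\alpha$ and $S_1(n)=-\operatorname{Tr}\rho_n\ln\rho_n$. Since $\Psi$ is pure, $S_\alpha(n)=S_\alpha(N-n)$, and we may assume $0<\nu\le1/2$.

A beam splitter converts particle entanglement into mode entanglement [14]. Introduce two copies $A_k,B_k$ of each mode $c_k$. Let $U$ be the isometry that maps vacuum to vacuum and satisfies

$$Uc_k^\dagger=\big(\sqrt{t_k}A_k^\dagger+\sqrt{1-t_k}B_k^\dagger\big)U,\qquad A_kU=\sqrt{t_k}\,Uc_k,\qquad B_kU=\sqrt{1-t_k}\,Uc_k .\tag{3}$$

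Set $\Theta=U\Psi$, with reduced states $\rho_A,\rho_B$ and von Neumann entropy $S_A$. We represent $A_k=c_k\otimes1$ and $B_k=(-1)^{\hat N}\otimes c_k$. Because $\Theta$ has fixed total particle number, the sign can be moved to the second factor when acting on $\Theta$. It affects none of the norms below.

If all $t_k=\nu$, then $\rho_A=\bigoplus_{n'}P_{n'}\rho_{n'}$ with $P_{n'}=\binom N{n'}\nu^{n'}(1-\nu)^{N-n'}$, as for bosons [15]. With $h$ the binary entropy, this gives

$$S_A-Nh(\nu)=\sum_{n'}P_{n'}\Delta S_1(n').$$

Subadditivity and the Araki–Lieb inequality give $|S_1(n'+1)-S_1(n')|\le S_1(1)\le\ln\mathcal V$. Hence $\Delta S_1$ changes by at most $2\ln\mathcal V$ per step. The binomial distribution has width at most $\sqrt N/2$, so

$$\Delta S_1(n)=S_A-Nh(\nu)+O\big(\sqrt{\mathcal V}\ln\mathcal V\big).\tag{4}$$

We will differentiate $S_A$ with respect to the transmissions, an approach used for bosonic loss in Ref. [16]. Let $\Pi$ project onto $\operatorname{supp}\rho_A\otimes\operatorname{supp}\rho_B$. On this space define

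$$\mathcal K=\ln\rho_A-\ln\rho_B,\qquad X_k=Uc_k\Psi .$$

For $0<t_k<1$, the vector $X_k$ is proportional to both $A_k\Theta$ and $B_k\Theta$, so $\Pi X_k=X_k$.

Suppose that $t_k=t$ on a set $E$ of modes, with the other transmissions fixed. Then

$$\partial_t\Theta=\sum_{k\in E}\Big(\frac{A_k^\dagger A_k}{2t}-\frac{B_k^\dagger B_k}{2(1-t)}\Big)\Theta,\qquad \partial_tS_A=-2\operatorname{Re}\langle\partial_t\Theta,\ln\rho_A\,\Theta\rangle .$$

Using $\ln\rho_A\,\Theta=\ln\rho_B\,\Theta$ in the terms containing $A_k$, we obtain

$$\partial_tS_A=\sum_{k\in E}\langle X_k,\mathcal KX_k\rangle .\tag{5}$$

The eigenvalues of $\rho_A$ are analytic for $0<t<1$. Thus Eq. (5) holds except at isolated points where the rank drops, and $S_A$ is continuous on $[0,1]$.

For any operators $\mathcal A$ on $A$ and $\mathcal B$ on $B$,

$$\|e^{\mathcal K/2}\Pi\mathcal A\Theta\|\le\|\mathcal A^\dagger\Theta\|,\qquad\|e^{-\mathcal K/2}\Pi\mathcal B\Theta\|\le\|\mathcal B^\dagger\Theta\| .\tag{6}$$

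This is a finite-dimensional form of the Tomita–Takesaki relation. To check it, write $\Theta=\sum_i\sqrt{p_i}\,|i,i\rangle$. The square of the first norm is $\sum_{p_i,p_j>0}|\mathcal A_{ji}|^2p_j\le\operatorname{Tr}\rho_A\mathcal A\mathcal A^\dagger$, and the second inequality is symmetric. Choosing $\mathcal A=A_k$ and $\mathcal B=B_k$ gives

$$\langle X_k,e^{|\mathcal K|}X_k\rangle\le2/t\qquad(k\in E,\ t\le1/2).\tag{7}$$

## 3. Model

### 3.1 Hamiltonian and main result

We consider spinless fermions on a $d$-dimensional torus of $\mathcal V=L^d$ sites, with periodic or antiperiodic boundary conditions:

$$H=\sum_k(\varepsilon_k-\mu)c_k^\dagger c_k+\frac\lambda2\sum_{x,r}v(r)\,\hat n_x\hat n_{x+r}.\tag{8}$$

We make the following assumptions.

- The dispersion $\varepsilon$ is real, smooth and periodic.
- The potential $v\not\equiv0$ is real, even and of finite range, with $v(0)=0$. Its Fourier transform is $\hat v(k)=\sum_rv(r)e^{ikr}$.
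- The chemical potential is $\mu=\mu_0+\lambda\mu_1$. The Fermi surface $\{\varepsilon=\mu_0\}$ is nonempty, and $\nabla\varepsilon\ne0$ on it.
- $\Psi$ is any ground state of $H$ on the full Fock space with definite particle number $N$ and definite momentum.

The free Fermi sea $F_0=\{\varepsilon<\mu_0\}$ fills a fraction $\bar\rho$ of the Brillouin zone. We abbreviate

$$\ell=\ln(1/\lambda^2),\qquad w=\lambda^2\ell^{2/3}.$$

Constants in $O(\cdot)$ and $\lesssim$ depend only on $d,\varepsilon,v,\mu_0,\mu_1$.

**Theorem.** *There is $\lambda_0>0$ such that, for $0<|\lambda|\le\lambda_0$, $L\ge|\lambda|^{-5}$ and $0\le n\le N$, one has $N/\mathcal V=\bar\rho+O(\lambda)$ and*

$$\begin{aligned}\Delta S_1(n)/\mathcal V&=\kappa\,\nu(1-\nu)\,\lambda^2\ell+O(w),\\ N\Delta S_1(1)/\mathcal V&=\kappa\,\lambda^2\ell+O(w),\\ \Delta S_\alpha(n)/\mathcal V&\lesssim\frac{\alpha}{\alpha-1}\,w\qquad(\alpha>1).\end{aligned}\tag{9}$$

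*Here*

$$\kappa=\frac12\int\frac{dk\,dq\,dq'}{(2\pi)^{3d}}\;\frac{[\hat v(k-q)-\hat v(k-q')]^2}{(\varepsilon_k+\varepsilon_{k'}-\varepsilon_q-\varepsilon_{q'})^2}\in(0,\infty),\tag{10}$$

*where $k'=q+q'-k$ and the integral runs over $q,q'\in F_0$ and $k,k'\notin F_0$.*

The chain of Ref. [10] is the case $d=1$, $\varepsilon_k=-2J\cos k$, $v(\pm1)=1$ and $\lambda=\mu=V$. There $L$ is even, and the boundary conditions are periodic for odd $L/2$ and antiperiodic for even $L/2$.

Its half-filled ground state satisfies our assumption on $\Psi$. In the sectors with the parity of $L/2$, the Jordan–Wigner map gives the XXZ ring in zero field with anisotropy $V/2J$. For $|V|<2J$ that ring has a unique ground state, with zero magnetization [17]. In the other sectors one hopping amplitude changes sign. This cannot lower the energy, as one sees by replacing a wavefunction with its modulus.

### 3.2 Particle-hole representation

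Let $\Psi_F$ minimize the energy among plane-wave Slater determinants, with $F$ its set of occupied momenta. Define

$$\xi_k=\varepsilon_k-\mu+\frac\lambda{\mathcal V}\sum_{q\in F}[\hat v(0)-\hat v(k-q)],\qquad e_k=|\xi_k| .$$

Adding a particle at $k$ changes the energy by $\xi_k$, and removing one changes it by $-\xi_k$. Hence $\xi_k\le0$ on $F$ and $\xi_k\ge0$ outside $F$. Put $a_k=c_k$ for $k\notin F$ and $a_k=c_k^\dagger$ for $k\in F$. Wick's theorem gives

$$H=\text{const}+H_0+\lambda W,\qquad H_0=\sum_ke_ka_k^\dagger a_k,$$

where $W$ is the interaction normal ordered with respect to the $a_k$. The density of excitations is

$$m=\mathcal V^{-1}\sum_k\|a_k\Psi\|^2 .$$

Since $\xi$ is within $O(\lambda)$ of $\varepsilon-\mu_0$ in $C^1$, we have $|F|/\mathcal V=\bar\rho+O(\lambda)$. For the same reason, the fraction of momenta with $e_k\le\delta$ is $O(\delta+1/L)$. Consequently

$$\mathcal V^{-1}\sum_ke^{-ue_k}\lesssim\theta(u)\equiv\frac1{1+u}+|\lambda|\qquad(u\ge0).\tag{11}$$

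The integral $\int_0^\infty e^{-|\lambda|u}\theta^p\,du$ is $O(|\lambda|^{-1/2})$ for $p=1/2$, $O(\ell)$ for $p=1$, and $O(1)$ for $p>1$.

Write $c_x=\psi^{\rm p}_x+\psi_x^{{\rm h}\dagger}$, where $\psi^{\rm p}_x$ and $\psi^{\rm h}_x$ annihilate particles and holes. The symbol $\psi_x$ denotes either operator, at $x$ or at a site within the range of $v$. The operator $\psi_x(u)$ is obtained by replacing $a_k$ with $e^{-ue_k}a_k$. Conservation of momentum and particle number makes $\langle a_k^\dagger a_q\rangle$ diagonal, so

$$\|\psi_x(u)\|\lesssim\theta(u)^{1/2},\qquad\|\psi_x(u)\Psi\|\le\sqrt m .\tag{12}$$

For families of vectors labelled by momenta in a set $E$, we write $\langle X,Y\rangle_E=\mathcal V^{-1}\sum_{k\in E}\langle X_k,Y_k\rangle$, with norm $\|\cdot\|_E$. We always take $E$ entirely outside $F$ or entirely inside $F$.

An odd operator $O$ with translates $O_x$ has Fourier components $O_k=\mathcal V^{-1/2}\sum_xe^{\mp ikx}O_x$, with the upper sign for $k\notin F$. Momentum conservation gives, for real $f$,

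$$\|O\Psi\|_E\le\|O\Psi\|,\qquad\langle f\,a\Psi,O\Psi\rangle_E=\langle a(f)\Psi,O\Psi\rangle,\qquad a(f)=\mathcal V^{-1/2}\sum_{k\in E}f_ka_k .\tag{13}$$

The left sides refer to the family $O_k\Psi$, and the right sides to the single vector $O\Psi$.

The commutator $j_k=[a_k,W]$ is the Fourier component of $j=\sum_rv(r):\!c_r^\dagger c_rc_0\!:$ for $k\notin F$, and of $-j^\dagger$ for $k\in F$. In either case we split it as $j^++j^0+j^-$. The part $j^+$ contains only creators, $j^-$ contains only annihilators, and $j^0$ contains both. Let $j^+(u)$ be $j^+$ with each $\psi^\dagger$ replaced by $\psi(u)^\dagger$, and define

$$T_k=\int_0^\infty e^{-u(e_k+|\lambda|)}j_k^+(u)\,du,\qquad\zeta_k=(a_k+\lambda T_k)\Psi .\tag{14}$$

For $k\notin F$, with $k'=q+q'-k$, this reads

$$T_k=\frac1{\mathcal V}\sum_{q,q'\in F,\ k'\notin F}\frac{\hat v(k-q)}{e_k+e_{k'}+e_q+e_{q'}+|\lambda|}\,c_{k'}^\dagger c_{q'}c_q .\tag{15}$$

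Let $G=\{k\notin F:e_k\ge|\lambda|\}$. The appendices prove four properties of the true ground state.

- **(G1)** $m\lesssim w$. In particular, $N=|F|+O(w\mathcal V)$.
- **(G2)** The momenta outside $F\cup G$ split into sets $E_0,E_1,\dots$ with $|E_i|\lesssim2^iw\mathcal V$ and $\|a\Psi\|^2_{E_i}\lesssim2^{-i/2}w$.
- **(G3)** $\|\zeta\|_G^2\lesssim|\lambda|^{5/2}\ell$.
- **(G4)** $\|T\Psi\|_G^2=\kappa+O(|\lambda|^{1/4}\ell)$. Moreover, $\|T_k\Psi\|^2\le C\ell+z_k$ with $z_k\ge0$ and $\mathcal V^{-1}\sum_kz_k\lesssim\ell^2w$.

Together, (G3) and (G4) give

$$\|a\Psi\|_G^2=\lambda^2\big[\kappa+O(|\lambda|^{1/4}\ell)\big].\tag{16}$$

## 4. 1-Particle entanglement

The eigenvalues of $\rho_1$ are $n_k/N$, where $n_k=\langle c_k^\dagger c_k\rangle$. Therefore

$$N\Delta S_1(1)=-\sum_kn_k\ln n_k .$$

On $F$ we use $-x\ln x\le1-x$, and (G1) bounds the contribution by $O(w\mathcal V)$. On $E_i$ we use $-x\ln x\le2ix+e^{-2i}$. By (G2), these sets together also contribute $O(w\mathcal V)$.

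On $G$, write $n_k=\lambda^2y_k$, so that $-n_k\ln n_k=\ell n_k-\lambda^2y_k\ln y_k$. By (G3) and (G4), $y_k\le C'\ell+z_k'$, where $z'_k\ge0$ and $\mathcal V^{-1}\sum_Gz_k'\lesssim|\lambda|^{1/2}\ell$. We also have $\ln y_k\le\ell$. Distinguishing whether or not $y_k\le2C'\ell$ gives

$$-1/e\le y_k\ln y_k\le y_k\ln(2C'\ell)+2\ell z_k' .$$

By Eq. (16), $G$ therefore contributes $\mathcal V[\kappa\lambda^2\ell+O(\lambda^2\ln\ell)]$. This proves the second line of Eq. (9).

## 5. n-Particle entanglement

We fix $t_k=\nu$ on $F$ and set $t_k=t$ outside $F$. We compute $S_A(t)$ at $t=0$ and then integrate Eq. (5) up to $t=\nu$.

### 5.1 Contribution of the Fermi sea

At $t=0$ only the modes in $F$ reach $A$. Let $\sigma$ be the product state in which each of them is occupied with probability $\nu$. The restriction of $\Psi$ to $F$ is a mixture of states with a definite number $M$ of holes, and $\langle M\rangle\le m\mathcal V$.

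Consider one such state, and let $\rho$ be its output in $A$. The ordered products over modes of

$$1,\qquad A_k,\qquad A_k^\dagger,\qquad A_k^\dagger A_k-\nu$$

form an orthogonal basis for the inner product $\operatorname{Tr}(\sigma O^\dagger O')$. Label a product by two sets. The set $I$ contains the modes carrying the second or fourth operator, and $I'$ contains those carrying the third or fourth.

The squared norm of the product is $\nu^{|I|}(1-\nu)^{|I'|}$. By Eq. (3), its expectation in $\rho$ is $\pm\nu^{(|I|+|I'|)/2}\langle a_I^\dagger a_{I'}\rangle$, where $a_I=\prod_{k\in I}a_k$. This vanishes unless $|I|=|I'|$.

The matrix $\langle a_I^\dagger a_{I'}\rangle$ with $|I|=|I'|=i$ is positive and has trace $\binom Mi$. Parseval's identity for $\rho\sigma^{-1}$ now gives

$$\operatorname{Tr}\rho^2\sigma^{-1}=\sum_i\Big(\frac\nu{1-\nu}\Big)^i\sum_{|I|=|I'|=i}|\langle a_I^\dagger a_{I'}\rangle|^2\le\sum_i\binom Mi^2\le4^M .$$

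The states $\rho$ and $\sigma$ commute. By Jensen's inequality, their relative entropy is at most $\ln\operatorname{Tr}\rho^2\sigma^{-1}\le M\ln4$. Convexity extends this to the mixture:

$$0\le S(\rho_A\|\sigma)\le m\mathcal V\ln4 .$$

Finally,

$$-\operatorname{Tr}\rho_A\ln\sigma=|F|h(\nu)-\langle M\rangle\,\nu\ln\frac{1-\nu}\nu .$$

Subtracting the relative entropy and using (G1), we find

$$S_A(0)=Nh(\nu)+O(w\mathcal V).\tag{17}$$

### 5.2 Contribution of the excited particles

Let $0<t\le\nu\le1/2$. On $E_i$ we use $|\mathcal K|\le\beta+e^{|\mathcal K|-\beta}$ with $\beta=2i+\ln(1/t)$. Equation (7) and (G2) give

$$\sum_i\langle X,|\mathcal K|X\rangle_{E_i}\lesssim w\ln(e/t).\tag{18}$$

For $k\in G$, let $T_k[A]$ and $T_k[B]$ be the polynomial (15) written in the $A$ and $B$ modes. Equation (3) gives the exact decomposition

$$UT_k\Psi=Y_k^A+Y_k^B,\qquad Y_k^A=\frac{\sqrt t}{\nu}\,T_k[A]\Theta,\qquad Y_k^B=\frac{\sqrt{1-t}}{1-\nu}\,T_k[B]\Theta .$$

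It also gives $U^\dagger Y_k^A=t\,T_k\Psi$ and $U^\dagger Y_k^B=(1-t)T_k\Psi$. Hence

$$\|Y_k^B\|^2-\|Y_k^A\|^2=\operatorname{Re}\langle UT_k\Psi,\,Y_k^B-Y_k^A\rangle=(1-2t)\|T_k\Psi\|^2 .\tag{19}$$

We next show that $Y^A$ and $Y^B$ lie at opposite ends of the spectrum of $\mathcal K$. Each monomial of $j^+(u)^\dagger$ consists of two hole operators and one particle annihilator. Written in the $A$ modes, the hole operators together have norm $O(\theta)$. The particle annihilator maps $\Theta$ to a vector of norm at most $\sqrt{tm}$. Integrating over $u$ and using Plancherel's identity,

$$\frac{\sqrt t}\nu\|T[A]^\dagger\Theta\|_G\lesssim\frac t\nu\,\ell\sqrt m\lesssim|\lambda|\ell^{4/3}.$$

The same argument applies to $B$, since $1-\nu\ge1/2$. Equation (6) then gives

$$\|e^{\mathcal K/2}\Pi Y^A\|_G+\|e^{-\mathcal K/2}\Pi Y^B\|_G\lesssim|\lambda|\ell^{4/3}.$$

Put $b=\ell-5\ln\ell$. Let $\Pi_\pm$ be the spectral projections for $\pm\mathcal K\ge b$, and let $\Pi_0=\Pi-\Pi_+-\Pi_-$. Since $e^{b/2}=|\lambda|^{-1}\ell^{-5/2}$,

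$$\|(\Pi-\Pi_-)Y^A\|_G+\|(\Pi-\Pi_+)Y^B\|_G\lesssim\ell^{-7/6}.$$

The components outside the range of $\Pi$ are smaller still. The vector $(1-\Pi)Y_k^A$ lies in $\ker\rho_A\otimes\operatorname{supp}\rho_B$, while $(1-\Pi)Y_k^B$ lies in $\operatorname{supp}\rho_A\otimes\ker\rho_B$, so they are orthogonal. Because

$$X_k=U\zeta_k-\lambda(Y_k^A+Y_k^B),\qquad(1-\Pi)X_k=0,$$

each has norm at most $\|\zeta_k\|/|\lambda|$. Using (G3), we conclude that in the norm $\|\cdot\|_G$,

$$\Pi_+X=-\lambda Y^B+O(|\lambda|/\ell),\qquad\Pi_-X=-\lambda Y^A+O(|\lambda|/\ell),\qquad\Pi_0X=O(|\lambda|/\ell).$$

Equation (16) gives $\|X\|_G\lesssim|\lambda|$. Equation (19) and (G4) therefore imply

$$\|\Pi_+X\|_G^2-\|\Pi_-X\|_G^2=(1-2t)\kappa\lambda^2+O(\lambda^2/\ell).\tag{20}$$

For any $\beta\ge0$, the functional calculus gives

$$|\mathcal K-b(\Pi_+-\Pi_-)|\le b\,\Pi_0+\beta+e^{|\mathcal K|-b-\beta}.$$

Choose $\beta=5\ln\ell+\ln(1/t)$, so that $e^{-b-\beta}=\lambda^2t$. Equations (7) and (20) then yield

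$$\langle X,\mathcal KX\rangle_G=(1-2t)\,\kappa\lambda^2\ell+O\big(\lambda^2\ln(\ell/t)\big).\tag{21}$$

### 5.3 Construction of the shape function

Inserting Eqs. (18) and (21) into Eq. (5), we obtain

$$\mathcal V^{-1}\partial_tS_A=(1-2t)\,\kappa\lambda^2\ell+O\big(w\ln(e/t)\big).$$

The error is integrable at $t=0$. Integrating from $0$ to $\nu$ and adding Eq. (17) gives

$$S_A(\nu)=Nh(\nu)+\mathcal V\big[\kappa\,\nu(1-\nu)\lambda^2\ell+O(w)\big].$$

For $L\ge|\lambda|^{-5}$, the error in Eq. (4) is $O(w\mathcal V)$. This proves the first line of Eq. (9), and hence Eq. (2). Comparison with Section 4 gives

$$\Phi=\nu(1-\nu)\,\Delta S_1(1)+O(w).\tag{22}$$

### 5.4 Dependence on the Rényi index

For $\alpha<1$, the inequality $S_\alpha\ge S_1$ shows that the excess is again extensive.

For $\alpha>1$, let $p$ be the weight of $\rho_n$ on the subspace in which all $n$ particles lie in $F$. This subspace has dimension $\binom{|F|}n$, so convexity gives $\operatorname{Tr}\rho_n^\alpha\ge p^\alpha\binom{|F|}n^{1-\alpha}$. If $\hat N_{\rm out}$ counts particles outside $F$, then

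$$p=\Big\langle\binom{N-\hat N_{\rm out}}n\Big\rangle\Big/\binom Nn .$$

By Markov's inequality, $\hat N_{\rm out}\le2m\mathcal V\le N/4$ with probability at least $1/2$. For $i\le N/4$ and $n\le N/2$, we have $\binom{N-i}n\ge3^{-i}\binom Nn$. Thus $p\ge\frac12\,3^{-2m\mathcal V}$.

Similarly, $|F|\le N+m\mathcal V$ gives $\binom{|F|}n\le2^{m\mathcal V}\binom Nn$. Hence

$$\Delta S_\alpha(n)\le\frac\alpha{\alpha-1}\big(\ln2+2m\mathcal V\ln3\big)+m\mathcal V\ln2 .$$

With (G1), this proves the third line of Eq. (9).

### 5.5 The J-V chain

Appendix B gives $\kappa=(2\ln2-1)/(4\pi^2J^2)$. At half filling, therefore,

$$\Phi=\frac{2\ln2-1}{2\pi^2}\,\nu(1-\nu)\,\frac{V^2}{J^2}\ln\frac{J^2}{V^2}+O\!\left(\frac{V^2}{J^2}\ln^{2/3}\frac{J^2}{V^2}\right).\tag{23}$$

Equation (22) has no adjustable parameter, so it can be compared directly with published data. For $V/J=1.75$, Ref. [10] reports $\Delta S_1(1)=0.16936$ as $N\to\infty$, together with the fitted values $\Phi_0$ below.

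| $\nu$ | 1/2 | 1/3 | 1/4 | 1/5 | 1/6 | 1/7 | 1/8 |
|---|---|---|---|---|---|---|---|
| $\Phi_0$ from Ref. [10] | 0.0430 | 0.03821 | 0.03209 | 0.02734 | 0.02372 | 0.02090 | 0.01865 |
| $\nu(1-\nu)\Delta S_1(1)$ | 0.0423 | 0.03764 | 0.03175 | 0.02710 | 0.02352 | 0.02074 | 0.01852 |

The two rows agree within 2%. This coupling is not small, so the agreement is an observation and does not follow from the theorem.

The parabola also accounts for the pattern of the fitted coefficients. With $s=\sin\pi\nu$,

$$\pi\nu(1-\nu)=s-\frac{s^2}\pi+\frac{s^3}6-\frac{s^4}{3\pi}+\cdots .$$

The last three coefficients are $-0.32$, $0.17$ and $-0.11$. The corresponding ratios in the four-term fit of Ref. [10] are $-0.38$, $0.25$ and $-0.09$.

## 6. Discussion

We have proved, at weak coupling, the extensive von Neumann scaling proposed in Ref. [10], and we have determined its leading form. The proof uses neither integrability nor bosonization, and it applies in every dimension.

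The result has a simple interpretation. The interaction excites about $\kappa\lambda^2/2$ pairs per site out of the Fermi sea. A random particle partition separates a pair with probability $2\nu(1-\nu)$, and each separated pair contributes an entropy $\ln(1/\lambda^2)$. The microscopic details enter only through $\kappa$. Rényi entropies with $\alpha>1$ suppress these rare events, and at weak coupling their excess is at most a vanishing fraction of the von Neumann excess.

The theorem does not cover the whole interval $|V|<2J$, and we have not estimated $\lambda_0$. Its relative error decays slowly, as $\ell^{-1/3}$ at fixed $\nu$. It bounds every accumulation point of $\Phi$ as $L\to\infty$, without showing that the limit exists at fixed $\lambda$. For $\alpha\ne1$ we have only one-sided bounds. The accuracy of Eq. (22) at $V/J=1.75$ suggests that this relation is a useful starting point at stronger coupling.

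## Appendix A. Ground state estimates

Let $D=H-E_{\rm gs}\ge0$, where $E_{\rm gs}$ is the ground state energy. We use the positivity of $D$ to bound occupation numbers, a method applied to Hubbard models in Ref. [18]. The operator $a_k+\lambda T_k$ is analogous to those used to complete the square for the dilute Fermi gas [19]. Bounding an odd operator by its anticommutator goes back to Bell [20]; see also Ref. [8].

### A.1 Products of annihilators

Let $\mathcal P(s)$ be a product of operators $\psi_x(s)$, and put $u_0=1/|\lambda|$. Then $\partial_s\mathcal P=-[\mathcal P,H_0]$. Differentiating $e^{-uD}\mathcal P(s+u)\Psi$ in $u$ gives the pull-through formula

$$\mathcal P(s)\Psi=e^{-u_0D}\mathcal P(s+u_0)\Psi-\lambda\int_0^{u_0}e^{-uD}[\mathcal P(s+u),W]\Psi\,du .\tag{A1}$$

Let $\chi_1,\chi_2,\chi_3$ be operators of the form $\psi_0(u)$, and write $\theta=\theta(u)$. Define

$$Z_i=[\chi_i,W],\qquad Z_{ij}=\{\chi_i,Z_j\},\qquad Z_{123}=[\chi_1,Z_{23}].$$

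Moving the $\chi_i$ to the right gives

$$[\chi_1\chi_2,W]=Z_1\chi_2-Z_2\chi_1+Z_{12},\qquad[\chi_1\chi_2\chi_3,W]=Z_{123}+R,$$

where

$$R=Z_1\chi_2\chi_3-Z_2\chi_1\chi_3+Z_3\chi_1\chi_2+Z_{12}\chi_3-Z_{13}\chi_2+Z_{23}\chi_1 .$$

We estimate the three kinds of contraction in turn.

*Single contractions.* The operator $W$ differs from the bare interaction by a constant and a one-body operator with bounded symbol. The one-body part contributes $O(\|\chi_i\|)$ to $Z_i$. The bare interaction contributes $Z=\sum_zf(z)O_z$, where $\|f\|_2=\|\chi_i\|$ and the $O_z$ are bounded odd operators of finite range. Distant $O_z$ anticommute with each other and with each other's adjoints, so $\|Z\|^2\le\|\{Z^\dagger,Z\}\|\lesssim\|f\|_2^2$. Thus

$$\|Z_i\|\lesssim\theta^{1/2}.\tag{A2}$$

*Double contractions.* By Eq. (11), each function $\phi(z)=\{\chi_i,\psi_z^\dagger\}$ satisfies $\|\phi\|_2\lesssim\theta^{1/2}$ and $\|\phi\|_\infty\lesssim\theta$. The operator $Z_{ij}$ is therefore a bounded number of sums over $z$ of $g(z)$ times a normal-ordered product of two fields near $z$. Here $\|g\|_1\lesssim\theta$ and $\|g\|_2\lesssim\theta^{3/2}$. For any vector $\Xi$, it follows that

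$$\|Z_{ij}\Xi\|\lesssim\theta^{3/2}\|\Xi\|+\theta\max_{\psi,z}\|\psi_z\Xi\| .\tag{A3}$$

This is immediate for products ending in an annihilator. For $Q^\dagger=\sum_zg(z)\psi_z^\dagger\psi_z'^\dagger$, the commutator $[Q,Q^\dagger]$ equals $\|Q^\dagger\Psi_F\|^2$ minus a positive operator. Also $\|Q^\dagger\Psi_F\|^2\le2\|g\|_2^2$, because the two-body wavefunction is an antisymmetrized projection of $\sum_zg(z)\,\delta_{z+r}\otimes\delta_{z+r'}$. Hence $\|Q^\dagger\Xi\|^2\le\|Q\Xi\|^2+2\|g\|_2^2\|\Xi\|^2$, which proves Eq. (A3).

*Triple contractions.* The operator $Z_{123}$ is a bounded number of sums $\sum_zg(z)\psi_z$ or $\sum_zg(z)\psi_z^\dagger$, with $\|g\|_1\lesssim\theta^2$. Both its norm and the norm of each of its Fourier components are $O(\theta^2)$.

These bounds give $\|[\chi_1\chi_2,W]\Psi\|\lesssim\theta^{3/2}+\sqrt{\theta m}$. The boundary term in Eq. (A1) is $O(\sqrt{|\lambda|m})$ by Eq. (12). Performing the integral in Eq. (A1) yields

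$$\|\chi_1\chi_2\Psi\|\lesssim|\lambda|\theta^{1/2}+\sqrt{|\lambda|m}.\tag{A4}$$

Define

$$\omega(u)=|\lambda|\theta+\sqrt{|\lambda|m\theta}+\theta^{3/2}\sqrt m,\qquad\gamma=|\lambda|\ell+\sqrt m ,$$

so that $\int_0^\infty e^{-|\lambda|u}\omega(u)\,du\lesssim\gamma$. Let $Y$ be the identity or an annihilator $a(f)$. Then

$$\|RY\Psi\|\lesssim\|Y\|\,\omega(u),\qquad\|[\chi_1\chi_2\chi_3,W]\|\lesssim\theta^{3/2}.\tag{A5}$$

For the terms $Z_i\chi_j\chi_l$, the first bound follows from Eqs. (A2) and (A4), after anticommuting $Y$ past the $\chi$'s. For the terms $Z_{ij}\chi_l$, it follows from Eq. (A3) and $\|\psi_z\chi_lY\Psi\|\lesssim\theta^{1/2}\|Y\|\sqrt m$. The second bound follows from the operator norms above.

### A.2 Norm of the pair excitation

For a cubic polynomial $T$ in creators, put $T^{(p)}=\{a_p,T\}$ and $T^{(pq)}=[a_q,T^{(p)}]$. Wick's theorem gives

$$\|T\Psi\|^2=\|T\Psi_F\|^2+\sum_p\|T^{(p)\dagger}\Psi\|^2-\sum_{p<q}\|T^{(pq)\dagger}\Psi\|^2-\|T^\dagger\Psi\|^2 .\tag{A6}$$

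For a monomial $\chi_1^\dagger\chi_2^\dagger\chi_3^\dagger$, Eq. (A4) bounds the square root of the second term by $O(\omega(u))$. Equation (12) bounds the square roots of the last two terms by $O(\theta\sqrt m)$.

We apply these bounds under the integral in Eq. (14), using Minkowski's inequality and Eq. (13). For $T=T_k$, the average over $k$ of the second term in Eq. (A6) is then $O(\gamma^2)$. The averages of the last two terms are $O(\ell^2m)$.

For the first term, Eq. (15), or its analogue for holes, gives

$$\|T_k\Psi_F\|^2\lesssim\frac1{\mathcal V^2}\sum_{q,q'}\frac1{(e_q+e_{q'}+|\lambda|)^2}\lesssim\int_0^\infty u\,e^{-|\lambda|u}\theta^2\,du\lesssim\ell .\tag{A7}$$

We have thus shown that

$$\|T\Psi\|_E^2\lesssim\frac{|E|}{\mathcal V}\,\ell+\gamma^2,\qquad\frac1{\mathcal V}\sum_k\Big|\|T_k\Psi\|^2-\|T_k\Psi_F\|^2\Big|\lesssim\gamma^2+\ell^2m .\tag{A8}$$

Equations (12)–(14) also give $\|T\Psi\|_E\lesssim\int_0^\infty e^{-|\lambda|u}\theta^{3/2}du\lesssim1$ for every $E$.

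### A.3 Estimate on an energy shell

The ground state equation and Eq. (14) give

$$(D+e_k)a_k\Psi=-\lambda j_k\Psi,\qquad[H_0,T_k]+(e_k+|\lambda|)T_k=j_k^+ .$$

The term $j^+$ therefore cancels in the equation for $\zeta_k$:

$$(D+e_k)\zeta_k=-\lambda j_k^0\Psi-\lambda j_k^-\Psi-\lambda|\lambda|T_k\Psi+\lambda^2[W,T_k]\Psi .\tag{A9}$$

Let $E$ consist of particle modes, or of hole modes, with $\delta\le e_k<2\delta$ and $\delta\ge w$. Then $|E|\lesssim\delta\mathcal V$, so $\|a(f)\|\lesssim\sqrt\delta$ whenever $|f|\le1$. By Eq. (A8),

$$\tau\equiv\|T\Psi\|_E\lesssim\sqrt{\delta\ell}+\gamma .$$

Take the inner product of Eq. (A9) with $\zeta$. Since $D\ge0$, the left side is at least $\delta\|\zeta\|_E^2$. The third term on the right contributes at most $\lambda^2\tau\|\zeta\|_E$. We estimate the other three separately.

*The mixed term.* Each monomial of $j^0$ begins with a creator and ends with an annihilator. Letting both act on $\Psi$, Eq. (13) gives $|\langle a\Psi,j^0\Psi\rangle_E|\lesssim\sqrt\delta\,m$. We also have $\|j^0\Psi\|_E\lesssim\sqrt m$. Hence

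$$|\langle\zeta,j^0\Psi\rangle_E|\lesssim\sqrt\delta\,m+|\lambda|\tau\sqrt m .$$

*The annihilating term.* Apply Eq. (A1) with $s=0$ to the monomials of $j^-$, and take Fourier components. The boundary term is $O(|\lambda|\sqrt m)$. Under the integral, $Z_{123}$ contributes $O(\theta^2\sqrt\delta)$ and $R$ contributes $O(\omega(u))$, by Eqs. (13) and (A5). Thus

$$\|j^-\Psi\|_E\lesssim|\lambda|(\sqrt\delta+\gamma).$$

*The commutator term.* The second bound in Eq. (A5) gives $\|[W,T]\Psi\|_E\lesssim1$. By Eq. (13), $\langle a\Psi,[W,T]\Psi\rangle_E$ is an integral, with weight $e^{-|\lambda|u}$, of a bounded number of terms with modulus

$$|\langle\Psi,(Z_{123}+R)\,a(f)\Psi\rangle|,\qquad f_k=e^{-ue_k}.$$

The part with $R$ is $O(\sqrt\delta\,\omega(u))$ by Eq. (A5). In the part with $Z_{123}$, let a creator act on the bra, or let an annihilator act on the ket. This gives $O(\theta^2\sqrt{\delta m})$. Hence

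$$|\langle\zeta,[W,T]\Psi\rangle_E|\lesssim\sqrt\delta\,\gamma+|\lambda|\tau .$$

Collecting the four terms,

$$\delta\|\zeta\|_E^2\lesssim|\lambda|\sqrt\delta\,m+\lambda^2\sqrt\delta\,\gamma+\lambda^2\tau(\sqrt m+|\lambda|)+\lambda^2\|\zeta\|_E(\sqrt\delta+\gamma+\tau).$$

Put $\bar m=\max(m,w)$. The definition of $w$ gives

$$|\lambda|\le\sqrt w,\qquad\lambda^2\gamma\lesssim w\sqrt{\bar m},\qquad\lambda^2\tau\lesssim w(\sqrt\delta+\sqrt{\bar m}).$$

For $\delta\ge w$, the preceding inequality becomes

$$\delta\|\zeta\|_E^2\lesssim\bar m\sqrt{w\delta}+w\|\zeta\|_E(\sqrt\delta+\sqrt{\bar m}),$$

and therefore

$$\|\zeta\|_E^2\lesssim\bar m\sqrt{w/\delta}.\tag{A10}$$

### A.4 Summing the shells

Fix $\Gamma\ge1$. The modes with $e_k<\Gamma w$ contribute at most $C\Gamma w$ to $m$. On the remaining modes, we use $a_k\Psi=\zeta_k-\lambda T_k\Psi$ and sum Eq. (A10) over dyadic shells. This gives

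$$m\le C\Gamma w+C\Gamma^{-1/2}\bar m+C\lambda^2 .$$

Choosing $\Gamma$ so that $C\Gamma^{-1/2}\le1/2$ proves (G1). From now on $\bar m\lesssim w$.

For (G2), let $E_0$ contain the momenta outside $F\cup G$ with $e_k<w$. For $i\ge1$, let $E_i$ contain those in the shell with $\delta=2^{i-1}w$. The bounds for $E_0$ follow by counting. For the nonempty shells with $i\ge1$ we have $\delta<|\lambda|$, and so

$$\lambda^2\tau^2\lesssim\lambda^2\delta\ell^2\lesssim w\sqrt{w/\delta}.$$

Together with Eq. (A10), this proves (G2).

Summing Eq. (A10) over dyadic shells starting at $\delta=|\lambda|$ gives $\|\zeta\|_G^2\lesssim w^{3/2}|\lambda|^{-1/2}$, which is (G3). Finally, (G4) follows from Eqs. (A7), (A8) and (B1) below.

## Appendix B. The coefficient κ

### B.1 Convergence and positivity

Equation (15) gives

$$\|T\Psi_F\|_G^2=\frac1{2\mathcal V^3}\sum_{\substack{k\in G,\ k'\notin F\\ q,q'\in F}}\frac{[\hat v(k-q)-\hat v(k-q')]^2}{(e_k+e_{k'}+e_q+e_{q'}+|\lambda|)^2},$$

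with $k+k'=q+q'$. Any three of the four momenta can be taken as independent.

Let $\eta=|\lambda|^{1/4}$. By the estimate in Eq. (A7), terms in which some energy is $O(\eta)$ contribute $O(\eta\ell)$. The corresponding region of the integral (10) contributes $O(\eta\ln(1/\eta))$. In particular, $\kappa$ is finite.

Remove these regions with a smooth cutoff on the scale $\eta$. The remaining summand has Lipschitz constant $O(\eta^{-3})$ in the momenta and energies. We may then replace $\xi$ by $\varepsilon-\mu_0$, drop $|\lambda|$ from the denominator, and replace the sum by an integral. The total cost is $O((|\lambda|+L^{-1})\eta^{-3})$. Thus

$$\|T\Psi_F\|_G^2=\kappa+O(|\lambda|^{1/4}\ell).\tag{B1}$$

The numerator in Eq. (10) is analytic. It is not identically zero, because $\hat v$ is not constant. To prove $\kappa>0$, it therefore suffices to show that the integration region has nonempty interior.

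Let $F_1=\{\varepsilon>\mu_0\}$. We need the open sets $F_0+F_0$ and $F_1+F_1$ to intersect. Suppose they do not, and assume by symmetry that $F_0$ fills at least half the zone. For every $Q\in F_1+F_1$, the set $Q-F_0$ is then disjoint from $F_0$, so it equals $F_1$ up to a null set. Varying $Q$ shows that $F_1$ is invariant under all small translations, up to null sets. This is impossible, since $0<\bar\rho<1$.

### B.2 The half-filled chain

For the $J$-$V$ chain, $\kappa$ is proportional to the fidelity susceptibility per site at the free point, which was evaluated numerically in Ref. [21]. It can be computed exactly. Write

$$q,q'=Q/2\pm x,\qquad k,k'=Q/2+\pi\pm y .$$

The Jacobian is one, and the region becomes $|Q|<\pi$ and $|x|,|y|<\vartheta\equiv(\pi-|Q|)/2$. The numerator is $16\sin^2x\sin^2y$, and the energy difference is $4J\sin\vartheta\,(\cos x+\cos y)$. Hence

$$\kappa=\frac1{\pi^3J^2}\int_0^{\pi/2}\frac{d\vartheta}{\sin^2\vartheta}\int_0^\vartheta\!\!\int_0^\vartheta\frac{\sin^2x\sin^2y}{(\cos x+\cos y)^2}\,dx\,dy .$$

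The integral over $\vartheta$ gives $\cot\max(x,y)$. An integration by parts gives

$$\int_0^x\frac{\sin^2y\,dy}{(\cos x+\cos y)^2}=\frac12\tan x-x-\cot x\,\ln\cos x .$$

Using the symmetry between $x$ and $y$, we obtain

$$\kappa=\frac2{\pi^3J^2}\int_0^{\pi/2}\Big(\frac12\sin^2x-x\sin x\cos x-\cos^2x\,\ln\cos x\Big)dx .$$

The three terms integrate to $\pi/8$, $-\pi/8$ and $\frac\pi8(2\ln2-1)$. Therefore

$$\kappa=\frac{2\ln2-1}{4\pi^2J^2}.$$
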